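\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\Ofin}{\Omega^{\mathrm{fin}}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
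\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title{On Uniform Asymptotics of Fourier Transforms\\
of Regular Holonomic $\SD$-Modules
\footnote{{\bf 2020 Mathematics Subject Classification:}
32C38, 32S35, 32S60, 34M40, 41A60}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito and Takeuchi showed that, away from the caustic, the solutions of
the Fourier transform of a regular holonomic $\SD$-module on $\CC^N$ are
exponentials up to tempered factors. We bound these factors uniformly
across the caustic. Where $\mu$ sheets of the characteristic cycle come
together, their order exceeds the generic one by at most $(\mu-1)/2$,
and this constant is optimal. For mixed Hodge modules we find the exact
uniform order: it is the order along the degenerate ray itself. This
gives Arnold's uniform estimate for integrals over Lefschetz thimbles
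in every dimension.
\end{abstract}

\section{Introduction}\label{sec:1}

The Fourier transform $\SM\mapsto\SM^\wedge$ exchanges algebraic
holonomic $\SD$-modules on $X=\CC^N_z$ with those on the dual space
$Y=\CC^N_w$. It keeps the space $M=\Gamma(X;\SM)$ and lets
$w_i,\partial_{w_i}$ act by $\partial_{z_i},-z_i$. It does not preserve
regularity. For $N=1$ the resulting irregular singularities are well
understood (see \cite{Mal91,DHMS20,KT23}). For $N\geq2$, Brylinski
\cite{Bry86} treated monodromic modules, and Ito and Takeuchi
\cite{IT20a,IT20b} treated all regular holonomic ones.

Let us recall their main theorem. Throughout the paper $\SM$ is regular
holonomic. Let $\Omega\subset Y\setminus\{0\}$ be the largest open set
over which $\ch(\SM)\subset X\times Y$ is an unramified covering. Denote
by $(\alpha_i(w),w)$, $1\leq i\leq k$, its points over $w\in\Omega$ and
by $m_i$ the multiplicities of $\SM$ there. Set
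\[ \varphi_i(w)=\langle\alpha_i(w),w\rangle,\qquad r=m_1+\dots+m_k. \]
The functions $\varphi_i$ are homogeneous of degree one and
$d\varphi_i=\alpha_i$. We assume $r>0$.

\begin{theorem}[Ito--Takeuchi {\cite[Theorem 1.2]{IT20a}}]\label{th-IT}
The restriction $\SM^\wedge|_\Omega$ is an integrable connection of
rank $r$, and on suitable simply connected open sets $U\subset\Omega$
its enhanced solution complex satisfies
\begin{equation}\label{eq-IT}
\pi^{-1}\CC_U\otimes Sol^{\rmE}_{\overline Y}(\widetilde{\SM^\wedge})
\simeq\bigoplus_{i=1}^k\pi^{-1}\CC_U\otimes
\Big(\underset{a\to+\infty}{\text{``}\varinjlim\text{''}}\
\CC_{\{t\geq\Re\varphi_i+a\}}^{\oplus m_i}\Big).
\end{equation}
\end{theorem}

\noindent Here $\overline Y=\PP^N$ and the notation is that of
\cite{IT20a}. The statement there allows every simply connected $U$, but
the Stokes phenomenon forces a restriction already for $N=1$. Admissible
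sets $U$ are given below. Takeuchi \cite{Tak22} later studied the same
question for exponential twists of regular holonomic modules.

Analytically, \eqref{eq-IT} says that the solutions of $\SM^\wedge$ are
the exponentials $e^{-\varphi_i}$ multiplied by tempered functions.
These are bounded only by unspecified powers of $|w|$ and of the inverse
distance to the boundary. So the theorem says nothing about their size
near the \emph{caustic}, where several $\alpha_i$ collide and the
stationary phase expansions blow up. The aim of this paper is to replace
temperedness by optimal estimates that hold uniformly across the caustic.

We need some notation. Let $\Ofin\supset\Omega$ be the largest open
subset of $Y\setminus\{0\}$ over which $\ch(\SM)$ is finite. When $w$
tends to $w_0\in\Ofin$, the points $\alpha_i(w)$ gather in groups around
the points of the fiber over $w_0$. Let $\mu(w_0)\leq r$ be the largest
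total multiplicity $\sum m_i$ of a group.

Let $\Omega^0\subset\Omega$ be the dense open set on which the
$\Im\varphi_i$ are distinct. A \emph{solution} is a $\SD$-linear map
$f$ from $\SM^\wedge$ to holomorphic functions. For $w\in\Omega^0$, let
$V_i(w)$ be the space of solutions at $w$ such that, for all $u\in M$,
the function $e^{\lambda\varphi_i(w)}f(u)(\lambda w)$ grows at most
polynomially as $\lambda\to\infty$ with $\Re\lambda\geq0$. Cover
$\Omega^0$ by finitely many contractible, $\RR_{>0}$-conic,
semi-algebraic open sets $U$. On each of them the $V_i$ are constant
sheaves (Proposition \ref{prop-dec}). Choose a basis of every $V_i$,
call their union the \emph{frame} of $U$, and set
\[ \|u\|(w)=\max\big|e^{\varphi_i(w)}f(u)(w)\big|
\qquad(u\in M,\ w\in\Omega^0). \]
The maximum is over all $U\ni w$, all $i$ and all members $f\in V_i$ of
the frame. Thus $\|u\|$ is the size of the tempered factors in Theorem
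\ref{th-IT}. Other choices change it by a bounded factor.

On the line through $w\in\Ofin$, the formal solutions at
$\lambda=\infty$ send $u$ to series
$e^{-\lambda c}\sum c_{b,j}\lambda^b(\log\lambda)^j$. Let $\ord_w(u)$
be the largest $\Re b$ that occurs. We call
$\ord(u)=\sup_{w\in\Omega^0}\ord_w(u)<+\infty$ the \emph{generic order}
of $u$. Our first result is the following.

\begin{theorem}\label{th-A}
\begin{enumerate}
\item[\rm(i)] $\SM^\wedge$ is an integrable connection of rank $r$ on
$\Ofin$. On each of the above sets $U$, its sheaf of solutions is
$\bigoplus_iV_i$, the rank of $V_i$ is $m_i$, and \eqref{eq-IT} holds.
\item[\rm(ii)] Let $w_0\in\Ofin$, $u\in M$ and
\[ c>\ord(u)+\frac{\mu(w_0)-1}{2}. \]
Then there are a neighborhood $B$ of $w_0$ and a constant $C$ such that
\begin{equation}\label{eq-unif}
\|u\|(\lambda w)\leq C\lambda^c
\qquad(w\in B\cap\Omega^0,\ \lambda\geq1).
\end{equation}
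\item[\rm(iii)] For no value of $\mu=\mu(w_0)$ can $(\mu-1)/2$ be
replaced by a smaller number, even if $N=2$ and all $m_i$ equal $1$.
\end{enumerate}
\end{theorem}

Part (i) is a family version of known results, and the content of the
theorem lies in (ii) and (iii). Near $Y\setminus\Ofin$ the solutions may
be unbounded. Nevertheless the following form of (ii) holds with a
single constant in all directions.

\begin{theorem}\label{th-B}
For $u\in M$ and $c>\ord(u)+(r-1)/2$ there is a constant $C$ such that,
for all $w\in\Omega^0$ and $\lambda\geq1$,
\[ \|u\|(\lambda w)\leq C\lambda^c
\sup\big\{\|u\|(\zeta w)\ \big|\ 1\leq|\zeta|\leq3,\
\zeta w\in\Omega^0\big\}. \]
\end{theorem}

For a given module one would like the exact exponent in
\eqref{eq-unif}. It is at least $\ord_{w_0}(u)$, so the best one can
hope for is that the degenerate ray is the worst one. This fails for
single sections, since $u$ may vanish on that ray. We show that it holds
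for the Hodge filtration.

\begin{theorem}\label{th-C}
Assume that $(\SM,F)$ underlies an algebraic mixed Hodge module. For
$w_0\in\Ofin$ set
\[ \nu(w_0)=\sup\{\ord_{w_0}(u)-p\ |\ p\in\ZZ,\ u\in F_pM\}. \]
Then $\nu(w_0)$ is finite. For every $u\in F_pM$ there are a
neighborhood $B$ of $w_0$ and a constant $C$ such that
\[ \|u\|(\lambda w)\leq C\lambda^{p+\nu(w_0)}(1+\log\lambda)^{r-1}
\qquad(w\in B\cap\Omega^0,\ \lambda\geq1). \]
No number smaller than $\nu(w_0)$ has this property.
\end{theorem}

\begin{corollary}\label{cor-D}
Let $h_0$ be a polynomial of degree $d\geq2$ on $\CC^n$ whose part of
degree $d$ has an isolated critical point. Let $\gamma$ be the smallest
of the minimal exponents of the critical points of $h_0$, and let
$\omega$ be a polynomial $n$-form. Then there is a constant $C$ such that
\[ \Big|\int_{\Gamma_a}e^{-\lambda h}\omega\Big|\leq
C\lambda^{-\gamma}(1+\log\lambda)^{(d-1)^n-1}e^{-\lambda\Re h(a)}
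\qquad(\lambda\geq1). \]
Here $h$ is any Morse polynomial of degree $d$ close to $h_0$ whose
critical values have distinct imaginary parts, $a$ is any of its
critical points, and $\Gamma_a$ is the Lefschetz thimble over
$h(a)+\RR_{\geq0}$.
\end{corollary}

Arnold \cite{Arn73} conjectured that the decay rate of an oscillatory
integral persists uniformly under small deformations of the phase. For
real phases this holds for simple singularities \cite{Dui74} and in two
variables \cite{Kar86}, but Varchenko \cite{Var76} disproved it in
general. For complex phases, Varchenko \cite{Var83} and Steenbrink
\cite{Ste85} proved that the individual rate is semicontinuous, which
gives no control of the constants. Demailly and Koll\'ar \cite{DeK01}
obtained uniform bounds for integrals of $|h|^{-2c}$, which see only
$\min(\gamma,1)$. We are not aware of an earlier proof of Corollary
\ref{cor-D}.

The proofs start from Brylinski's Radon transform. We normalize it by
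the vanishing of its fiberwise cohomology, as in \cite{GMV05,KKP08}, and
arrive at a non-characteristic family of the kind studied by Douai and
Sabbah \cite{DS03}. Theorems \ref{th-A} and \ref{th-B} then follow from a
Phragm\'en--Lindel\"of principle whose constant does not depend on the
exponential factors (Proposition \ref{prop-PL}). Its proof borrows the
associated curves from Ahlfors' theory \cite{Ahl41}. For Theorem
\ref{th-C} we follow a degenerating family through its successive
scales. At each scale we compare local spectra with the spectrum at
infinity, in the spirit of \cite{Var83,Sab97,NS99}.

We do not decide whether the endpoint value of $c$ is allowed in Theorem
\ref{th-A}, and we do not claim that the power of the logarithm in
Theorem \ref{th-C} is optimal.

\section{Preliminary Notions and Results}\label{sec:2}

We write $Sol(\SN)=\rmR\mathcal{H}om_{\SD}(\SN,\SO^{\rm an})$, without
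shift. The symbols $f_*,f_!,f^!$ denote the functors on holonomic
$\SD$-modules that correspond, in the regular case, to the sheaf functors
of the same name under the de Rham functor.

\subsection{Laplace Transforms on the Affine Line}

We call a regular holonomic module $\SN$ on $\CC_s$ \emph{reduced} if
$\rmR\Gamma(\CC;Sol(\SN))=0$. The following facts on reduced modules are
classical; see \cite[Chapter XII]{Mal91}, \cite[\S2.3]{KKP08} and
\cite{DHMS20}.

\begin{enumerate}
\item[(L1)] $\SG=Sol(\SN)$ is a sheaf with no sections supported at
points. Let $V$ be its stalk at $s=-\infty$. Along disjoint paths, its
stalks at the singular points $c$ become subspaces $K_c\subset V$, and
$V\simeq\bigoplus_cV/K_c$. Hence for a disc, half-disc or half-plane $D$
the complex $\rmR\Gamma(D;\SG)$ is concentrated in degree $0$ and has
dimension $\sum_{c\notin D}\dim V/K_c$.

\item[(L2)] Let $\Gamma$ come from $+\infty$ along the real axis, go
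around a large circle and return. For $P\in V$ the formula
\[ f(n)(\tau)=\int_\Gamma e^{-\tau s}P(n)(s)\,ds
\qquad(n\in\Gamma(\CC;\SN),\ \tau>0) \]
defines a solution of $\SN^\wedge$, and $P\mapsto f$ is bijective.

\item[(L3)] If the slits $c+\RR_{\geq0}$ are disjoint, then
$V=\bigoplus_cV_c$, where
$V_c=\Gamma(\CC\setminus(c+\RR_{\geq0});\SG)\simeq V/K_c$. Under (L2),
$V_c$ consists of the solutions for which every $e^{\tau c}f(n)$ grows
at most polynomially on $\Re\tau\geq0$. These functions have asymptotic
expansions there, which give all formal solutions. They are obtained
termwise from the expansion of $P(n)$ at $c$. The terms of $P(n)$ with a
given exponent $\beta\notin\ZZ_{\geq0}$, if non-zero, give non-zero terms
with exponent $-\beta-1$.
\end{enumerate}

If the slits are not disjoint, we turn them by a small angle. In
holomorphic families whose singular points stay distinct, the expansions
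are locally uniform in the parameters.

\subsection{Mixed Hodge Modules}

We use left $\SD$-modules. Overall shifts of the Hodge filtration $F$
play no role and are ignored. Along a smooth hypersurface $\{x=0\}$, the
decreasing Kashiwara--Malgrange filtration $V^\beta$ is indexed so that
$x\partial_x-\beta$ is nilpotent on $\gr_V^\beta$. The indices $\beta$
are rational. We need the following results of Saito \cite{Sai88,Sai90}
and Kashiwara \cite{Kas86}.

\begin{enumerate}
\item[(H1)] Morphisms of mixed Hodge modules are strict for $F$ and
remain so on each $\gr_V^\beta$. Filtered direct images by projective
morphisms are strict.

\item[(H2)] Non-characteristic inverse images with the pulled-back
filtration, and $\gr_V^0$ with the induced filtration, underlie mixed
Hodge modules.

\item[(H3)] For $\beta>-1$, a section of $V^\beta$ lies in $F_p$ if it
does so outside $\{x=0\}$. For a $*$-extension this also holds for
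$\beta=-1$. For $\beta<0$ the map
$\partial_x:F_p\gr_V^\beta\to F_{p+1}\gr_V^{\beta-1}$ is bijective. For
a $!$-extension this also holds for $\beta=0$. The map
$x:\gr_V^{-1}\to\gr_V^0$ is strict.

\item[(H4)] Where it is smooth, a mixed Hodge module is an admissible
variation of mixed Hodge structure. If its monodromies around a normal
crossing divisor are unipotent, then $F$ extends to a filtration of
Deligne's canonical extension by subbundles.
\end{enumerate}

\section{Some Auxiliary Results on Families of Laplace
Transforms}\label{sec:3}

\subsection{The Reduced Radon Transform}\label{sec:3.1}

Let $S\subset\Ofin$ be an affine conic open set. Everything below is
compatible with shrinking $S$. Let $\varpi:S\times\CC_s\to S$ be the
projection and define $\rho:X\times S\to S\times\CC$ by
$\rho(z,w)=(w,\langle z,w\rangle)$. The image $\Sigma$ of $\ch(\SM)$
under $\rho$ is a hypersurface, finite over $S$, with branches
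$s=\varphi_i(w)$.

Set $\SK=\rho_*(\SM\boxtimes\SO_S)$ and $\tau=\partial_s$. Then $\SK$ is
the Koszul complex of the operators $\partial_{z_i}-\tau w_i$ on
$\SO(S)\otimes M[\tau]$. Hence $\SK[\tau^{-1}]$ is the single module
\[ \widehat N=\SO(S)[\tau^{\pm1}]\otimes_{\CC[\partial_z]}M, \]
that is, the inverse image of $\SM^\wedge$ by $(w,\tau)\mapsto\tau w$.
Define $\SN$ by the distinguished triangle
\begin{equation}\label{eq-red}
\SN\longrightarrow\SK\longrightarrow\varpi^!\varpi_!\SK
\overset{+1}{\longrightarrow}.
\end{equation}
After the partial Fourier transform in $s$, the object $\SN$ is the
$!$-extension of $\widehat N$ across $\tau=0$. So it is a single regular
holonomic module, $\SN[\tau^{-1}]=\widehat N$, and $\SG=Sol(\SN)$
satisfies $\rmR\varpi_*\SG=0$. If $\SM$ underlies a mixed Hodge module,
then so does $\SN$.

\begin{lemma}\label{lem-nc}
Write covectors on $S\times\CC$ as $\langle\xi,dw\rangle+\sigma ds$.
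Then $\ch(\SN)$ is contained in the union of the zero section and
\[ L=\{(w,\langle z,w\rangle;-\sigma z,\sigma)\ |\
(z,w)\in\ch(\SM),\ \sigma\in\CC\}. \]
In particular $\SN$ is smooth outside $\Sigma$, it is non-characteristic
for every base change of $S$, and its restrictions $\SN_w$ to the lines
$\{w\}\times\CC$ are reduced.
\end{lemma}

\begin{proof}
Compactify $X\times S$ to
$I=\{\langle z,w\rangle=sz_0\}\subset\PP^N\times S\times\CC$. This
variety is smooth over $\PP^N$ and proper over $S\times\CC$, and $\SK$
is the direct image of the pull-back to $I$ of the $*$-extension of
$\SM$. So a covector of $\ch(\SK)$ agrees, at some point of $I$, with a
characteristic covector coming from $\PP^N$. In particular it vanishes
on the fiber of $I\to\PP^N$ there. If $z_0=0$, this fiber contains the
$s$-direction, so $\sigma=0$. If $z_0=1$, then $\xi=-\sigma z$ and the
covector pulls back to $\sigma\langle w,dz\rangle$. Thus
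$\ch(\SK)\cap\{\sigma\neq0\}\subset L$, and by \eqref{eq-red} the same
holds for $\SN$.

The set $L$ is closed because $\ch(\SM)$ is finite over $S$. Any
component of $\ch(\SN)$ not in $L$ lies in $\{\sigma=0\}$. By
involutivity it is the conormal variety of $W\times\CC$ for some
$W\subset S$. It follows that $\SG$ is locally constant along the fibers
of $\varpi$ for large $|s|$, locally on $S$. So $\rmR\varpi_*\SG$ can be
computed on a closed disc, and it commutes with base change and with
vanishing cycles of functions on $S$.

Suppose that $W\neq S$. Choose a generic non-zero conormal covector to
$W$ at a point $w_1$. Choose a function $h$ vanishing at $w_1$ with this
differential, whose restriction to $W$ has a non-degenerate critical
point there. At the covectors $\varpi^*dh(w_1)$, the complex $\SG$ is
microlocally a non-zero shifted constant sheaf on $W\times\CC$
\cite[Proposition 6.6.1]{KS90}. Hence, over a neighborhood of $w_1$, the
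vanishing cycle complex $\phi_{h\circ\varpi}\SG$ is a non-zero shifted
local system on $\{w_1\}\times\CC$. This contradicts
$\rmR\varpi_*\phi_{h\circ\varpi}\SG\simeq\phi_h\rmR\varpi_*\SG=0$.
\end{proof}

Let $V$ be the local system on $S$ formed by the stalks of $\SG$ at
$s=-\infty$, and set
\[ V_w^{>t}=\Gamma(\{\Re s\leq t\};\SG_w)\subset V_w. \]

\begin{proposition}\label{prop-dec}
Theorem \ref{th-A} {\rm(i)} holds. Moreover $V$ is isomorphic to the
sheaf of solutions of $\SM^\wedge|_S$. If $u\in M$ and
$n\in\Gamma(S\times\CC;\SN)$ has image $\tau^j\otimes u$ in
$\widehat N$, then the solution $f$ attached to $P\in V$ satisfies
\begin{equation}\label{eq-lap}
f(u)(\lambda w)=\lambda^{-j}\int_\Gamma e^{-\lambda s}P(n)(w,s)\,ds
\qquad(\lambda>0).
\end{equation}
\end{proposition}

\begin{proof}
Set $\SF=Sol(\SM)[N]$. By \cite[\S4]{IT20a} (see also
\cite[\S3]{IT20b}), the enhanced solution complex of $\SM^\wedge$ is the
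convolution of $\CC^{\rmE}$ with the proper direct image $G$ of
$\SF\otimes\CC_{\{\Re\langle z,w\rangle\leq t\}}$ on $Y\times\RR$. By the
Morse theory there, for $w\in\Omega$ the stalk $G_{(w,t)}$ has dimension
$\sum_{\Re\varphi_i(w)\leq t}m_i$.

Take the direct image by $\rho$ first. A closed half-plane has no
compactly supported cohomology, so the third term of \eqref{eq-red} does
not contribute. Hence over $S$ the complex $G$ is the proper direct image
of $\SG\otimes\CC_{\{\Re s\leq t\}}[1]$. Cut the half-plane into a large
compact half-disc and its complement. By (L1) this gives an exact
sequence of sheaves on $S\times\RR$,
\[ 0\longrightarrow V^{>t}\longrightarrow\pi^{-1}V\longrightarrow G
\longrightarrow0. \]
Locally on $S$, the sheaf $G$ is zero for $t\ll0$ and constant for
$t\gg0$. So the enhanced solution complex is locally a sum of copies of
$\CC^{\rmE}$. The enhanced solution functor is fully faithful
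\cite{DK16}, so $\SM^\wedge|_S$ is an integrable connection.

The integral in (L2) is holomorphic in $w$ and defines a solution of
$\widehat N$, hence one of $\SM^\wedge$. This gives \eqref{eq-lap}, and
$P\mapsto f$ is bijective by (L2). By (L3), $V_i(w)$ corresponds to the
sections of $\SG_w$ outside the slit $\varphi_i(w)+\RR_{\geq0}$. Over
$U$ the slits stay disjoint, so the $V_i$ are constant sheaves with sum
$V$. By (L1), $V_w^{>t}=\bigoplus_{\Re\varphi_i(w)>t}V_i(w)$. Therefore
$G=\bigoplus_iV_i\otimes\CC_{\{t\geq\Re\varphi_i\}}$ over $U$. This
shows that $V_i$ has rank $m_i$ and proves \eqref{eq-IT}.
\end{proof}

The exponents of $P(n)$ along the components of $\Sigma$ are bounded
below. So \eqref{eq-lap} and (L3) also show that $\ord(u)<+\infty$.

When we index the members of a frame by $a=1,\dots,r$, we write
$\varphi_a$ for the corresponding branches, repeated with multiplicity.

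\begin{lemma}\label{lem-frames}
Let $w\in U$ and $e^{i\eta}w\in U'$, where $|\eta|\leq\pi/2$. Continue
the frame $(f_a)$ of $U$ along the arc from $w$ to $e^{i\eta}w$. Number
the frame $(f'_a)$ of $U'$ by the same branches and write
$f'_a=\sum_bT_{ab}f_b$. Then $T$ belongs to a finite set independent of
$w$ and $\eta$. If $(T^{\pm1})_{ab}\neq0$, then
$\Re\lambda(\varphi_a(w)-\varphi_b(w))\leq0$ whenever $\Re\lambda\geq0$
and $\Re(e^{-i\eta}\lambda)\geq0$.
\end{lemma}

\begin{proof}
Up to numbering, $T$ is locally constant on a semi-algebraic set of
pairs $(w,\eta)$. Such a set has finitely many connected components.

For $\Re\lambda>0$, the continuation of $f_a$ to $\lambda w$ is a
section of $\SG_{\lambda w}$ outside the slit
$\lambda(\varphi_a(w)+\RR_{\geq0})$. So it lies in $V_{\lambda w}^{>t}$
if $\Re\lambda\varphi_a(w)>t$. By (L1) these $f_a$ form a basis of
$V^{>t}_{\lambda w}$. The same holds for the $f'_a$ if
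$\Re(e^{-i\eta}\lambda)>0$. This gives the second assertion.
\end{proof}

\subsection{A Uniform Phragm\'en--Lindel\"of Principle}

For $l\in\ZZ/4\ZZ$ let $H_l=\{\lambda\neq0\ |\ \Re(i^{-l}\lambda)\geq0\}$.

\begin{proposition}\label{prop-PL}
Let $\mathcal T\subset GL_r(\CC)$ be a finite set. Let
$\nu_1\geq\dots\geq\nu_r$ and $c$ be real numbers such that
\begin{equation}\label{eq-c}
c>\max_{1\leq j\leq r}
\Big(\frac{\nu_1+\dots+\nu_j}{j}+\frac{j-1}{2}\Big).
\end{equation}
Then there is a constant $C$ with the following property. Let
$\varphi_1,\dots,\varphi_r\in\CC$ be arbitrary, let $T_l\in\mathcal T$,
and let $y^l$ be $\CC^r$-valued holomorphic functions on
$H_l\cap\{|\lambda|\geq1\}$. Set $Z^l_a=e^{\lambda\varphi_a}y^l_a$ and
assume:
\begin{enumerate}
\item[\rm(a)] $y^{l+1}=T_ly^l$ on $H_l\cap H_{l+1}$;
\item[\rm(b)] if $(T_l^{\pm1})_{ab}\neq0$, then
$\Re\lambda(\varphi_a-\varphi_b)\leq0$ on $H_l\cap H_{l+1}$;
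\item[\rm(c)] $Z^l_a=O(|\lambda|^{\nu_a})$ on $H_l$, with an arbitrary
implied constant.
\end{enumerate}
Then $|Z^l(\lambda)|\leq Cm|\lambda|^c$, where $m$ is the maximum of all
the $|Z^l|$ on $1\leq|\lambda|\leq3$.
\end{proposition}

\begin{proof}
\emph{Step 1: weights and Wronskians.}
Choose $\eta>0$ so small that the numbers
\[ c_j=jc-(1+\eta)\frac{j(j-1)}{2} \]
satisfy $c_j>\nu_1+\dots+\nu_j$ for $1\leq j\leq r$. Consider all
products of four principal submatrices of exterior powers of elements of
$\mathcal T$. They have finitely many non-zero eigenvalues. After
decreasing $c$ slightly, we may assume that
\begin{equation}\label{eq-gen}
2c_j\pm2\Re\theta\notin\ZZ\qquad(1\leq j\leq r)
\end{equation}
whenever $e^{2\pi i\theta}$ is one of these eigenvalues.

Join $a$ and $b$ if $|\varphi_a-\varphi_b|\leq1$, and call the connected
components of this graph \emph{clusters}. For a cluster $I$ let
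$\varphi_I$ be one of the $\varphi_a$ with $a\in I$. Set
\[ D=\frac{d}{d\lambda}-\operatorname{diag}
(\varphi_a-\varphi_I)_{a\in I},\qquad
W^l_{I,j}=Z^l_I\wedge DZ^l_I\wedge\dots\wedge D^{j-1}Z^l_I, \]
where $Z_I^l=(Z^l_a)_{a\in I}$. The coefficients of $D$ are bounded by
$r$. We have $W^l_{I,0}=1$, and $W^l_{I,j}=0$ for $j>|I|$. Let $D$ act on
exterior powers as a derivation. Then
$DW^l_{I,j}=W^l_{I,j-1}\wedge D^jZ^l_I$, which gives the Pl\"ucker
identity for Hermitian norms:
\begin{equation}\label{eq-plu}
|W^l_{I,j}\wedge DW^l_{I,j}|=|W^l_{I,j-1}|\,|W^l_{I,j+1}|.
\end{equation}
The product on the left is taken in $\Lambda^2(\Lambda^j\CC^I)$.

Let $Q_l=\{|\arg(i^{-l}\lambda)|\leq\pi/4,\ |\lambda|\geq2\}$ and
\[ A=\max_{I,\,j\geq1,\,l}\ \sup_{\lambda\in Q_l}
\big(|\lambda|^{-c_j}|W^l_{I,j}(\lambda)|\big)^{1/j}. \]
By (c) and Cauchy's estimates,
$W^l_{I,j}=O(|\lambda|^{\nu_1+\dots+\nu_j})$ on $Q_l$. So $A$ is finite
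and attained. The terms with $j=1$, together with (a) and (b), give
\begin{equation}\label{eq-ZA}
|Z^l(\lambda)|\leq C_1A|\lambda|^c\qquad
(\lambda\in H_l,\ |\lambda|\geq2),
\end{equation}
where $C_1$ depends only on $\mathcal T$. It suffices to bound $A/m$.

\emph{Step 2: rescaling.}
Suppose that there is a sequence of data, indexed by $n$, with $A=1$ and
$m\to0$. We may assume that the $T_l$ and the clusters do not depend on
$n$, and that $A$ is attained for fixed $I,j,l_0$ at points $\lambda_n$.
By \eqref{eq-ZA} and Vitali's theorem, $Z^l\to0$ locally uniformly in
the interior of $H_l\cap\{|\lambda|\geq1\}$. The same then holds for the
Wronskians. Hence $R_n=|\lambda_n|\to\infty$.

Let $a\in I$, $b\notin I$ and $(T_l^{\pm1})_{ab}\neq0$. By (b),
$e^{\lambda(\varphi_a-\varphi_b)}$ is $O(e^{-\delta|\lambda|})$ on each
closed subsector of the interior of $H_l\cap H_{l+1}$, for some
$\delta>0$ and uniformly in $n$. On such subsectors, \eqref{eq-ZA} and
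Cauchy's estimates therefore give, for every $h$,
\begin{equation}\label{eq-tr}
W^{l+1}_{I,h}=\Lambda^h\big((T_l)_{ab}\,
e^{\lambda(\varphi_a-\varphi_b)}\big)_{a,b\in I}\ W^l_{I,h}
+O(e^{-\delta|\lambda|/2}).
\end{equation}
The same holds with $l,l+1$ interchanged and $T_l^{-1}$ in place of
$T_l$. The matrices in \eqref{eq-tr} are bounded by (b). Hence on every
closed subsector of the interior of $H_l$ we have
$|W^l_{I,h}|\leq C_2|\lambda|^{c_h}$ up to an exponentially small error.
Here $C_2$ does not depend on the subsector.

After passing to a subsequence, the functions
$E^l_n(\tau)=R_n^{-c_j}W^l_{I,j}(R_n\tau)$ converge locally uniformly in
the interior of $H_l$. Their limits satisfy
\begin{equation}\label{eq-E}
|E^l(\tau)|\leq C_2|\tau|^{c_j},\qquad E^{l_0}\neq0.
\end{equation}
For $J\subset I$ with $|J|=j$ set
$\psi_{n,J}=R_n\sum_{a\in J}(\varphi_a-\varphi_I)$, and let $\psi_n$ be
the diagonal matrix with these entries. Since
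$c_{j-1}+c_{j+1}-2c_j=-1-\eta$, the identity \eqref{eq-plu} gives
\begin{equation}\label{eq-flat}
E^l_n\wedge\Big(\frac{dE^l_n}{d\tau}-\psi_nE^l_n\Big)
=O(R_n^{-\eta})
\end{equation}
locally uniformly.

\emph{Step 3: the limit spans a flat line.}
Choose $J_0$ with $E^{l_0}_{J_0}\neq0$. We may assume that each
difference $\psi_{n,J}-\psi_{n,J_0}$ either converges to a number
$\psi_J$ or tends to infinity. Let $\mathcal J$ be the set of $J$ of the
first kind, and set $F^l=(e^{-\tau\psi_J}E^l_J)_{J\in\mathcal J}$. By
\eqref{eq-flat} we have $F^l\wedge dF^l/d\tau=0$. So $F^l$ is a scalar
function times a constant vector.

If $(\Lambda^jT_l)_{JK}\neq0$, then
$\Re\tau(\psi_{n,J}-\psi_{n,K})\leq0$ on $H_l\cap H_{l+1}$. For
$J\in\mathcal J$ and $K\notin\mathcal J$, the corresponding term of
\eqref{eq-tr} thus tends to zero in the open quadrant. Hence
$F^{l+1}=B_lF^l$, where $B_l$ is the principal submatrix of
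$\Lambda^jT_l$ indexed by $\mathcal J$. Going once around the circle, we
see that no $F^l$ is zero. We conclude that there is a holomorphic
function $g\neq0$ on the universal cover of $\CC^*$ such that each $F^l$
is $g$ times a non-zero constant vector. Moreover
$g(e^{2\pi i}\tau)=e^{-2\pi i\theta}g(\tau)$, where $e^{2\pi i\theta}$ is
an eigenvalue of $B_3B_2B_1B_0$.

\emph{Step 4: contradiction.}
By \eqref{eq-E}, for each lift of $H_l$ there is $J\in\mathcal J$ such
that
\[ |g(\tau)|\leq C_3|\tau|^{c_j}e^{-\Re\tau\psi_J} \]
on this closed half-plane. Set $G(\tau)=g(\tau)g(e^{\pi i}\tau)$. If
$\arg\tau\in\frac\pi2\ZZ$, then $\tau$ and $e^{\pi i}\tau$ lie in the
same closed half-plane and the two exponentials cancel. So
$\tau^{-2c_j}G$ is bounded on the sides of each quadrant. It is also
bounded near $0$ and of exponential type. By the Phragm\'en--Lindel\"of
theorem it is bounded on each quadrant. Thus $\tau^{2\theta}G$ is a
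non-zero holomorphic function on $\CC^*$ bounded by a multiple of
$|\tau|^{2c_j+2\Re\theta}$. Its Laurent expansion shows that
$2c_j+2\Re\theta\in\ZZ$, contrary to \eqref{eq-gen}.
\end{proof}

\subsection{Degenerations of Hodge Modules on the Affine Line}

Let $\SE$ underlie a mixed Hodge module on $\CC_s$, and assume:
\begin{equation}\label{eq-star}
Sol(\SE)\text{ is concentrated in degree }0,\qquad
H^1(\CC;Sol(\SE))=0.
\end{equation}
The first condition means that $\SE$ has no $\SO$-torsion.

Let $c\in\PP^1$. Pass to a ramified cover at $c$ that makes the
monodromy unipotent, and let $\Psi_c$ be the fiber of the canonical
extension there. It carries the filtration $F$. The covering group gives
a compatible grading $\Psi_c=\bigoplus_{-1\leq\beta<0}\Psi_c^\beta$.
Here $\Psi^\beta_c$ consists of the leading terms of the sections which
grow like $(s-c)^\beta$, or like $s^\beta$ if $c=\infty$, up to
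logarithms.

For $c\in\CC$ let $K_c$ be the space of solutions holomorphic at $c$,
and let $K_\infty=\Gamma(\CC;Sol(\SE))$. For every $c\in\PP^1$ the
annihilator of $K_c$ is a flat subbundle near $c$. It defines a graded
subspace $K_c^\perp\subset\Psi_c$. Set
\[ \gamma_c(\SE)=\min\{p+\beta+1\ |\
F_p\Psi_c^\beta\cap K_c^\perp\neq0\}, \]
with $\min\emptyset=+\infty$. For $c\in\CC$ the subspace
$\Psi^\beta_c\cap K_c^\perp$ is $\gr_V^\beta\SE$. By (H3) the
filtrations agree, so
\begin{equation}\label{eq-gam}
\gamma_c(\SE)=\min\{p+\beta+1\ |\ F_p\gr_V^\beta\SE\neq0,\
-1\leq\beta<0\}\qquad(c\in\CC).
\end{equation}
The \emph{degree} of a non-zero global section of $\SE$ is the number
$\beta$ such that it grows like $s^\beta$ at infinity, up to logarithms.

\begin{lemma}\label{lem-line}
\begin{enumerate}
\item[\rm(i)] Every non-zero $n\in\Gamma(\CC;F_p\SE)$ satisfies
$\deg n\geq\min(0,\gamma_\infty(\SE)-p-1)$.
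\item[\rm(ii)] $\gamma_c(\SE)\geq\gamma_\infty(\SE)$ for all $c\in\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq-star}, the triangle \eqref{eq-red} for $\SE$ is an exact
sequence of mixed Hodge modules
$0\to\SE'\to\SE\to K_\infty^*\otimes\SO\to0$ with $\SE'$ reduced. By
(H1), $\SE'$ has the same numbers $\gamma_c$ and $\gamma_\infty$ as
$\SE$. It contains all sections of negative degree, because their images
in the quotient are polynomials. So we may assume that $\SE$ is reduced.
Then $K_\infty=0$.

(i) The $!$-extension of $\SE$ to $\PP^1$ has no de Rham cohomology. By
(H1), each step of the Hodge filtration of its de Rham complex has no
hypercohomology. By (H3), near $\infty$ we may replace this step by
$F_pV^{>0}\to\Omega^1\otimes F_{p+1}V^{>-1}$. Hence this map is
surjective on global sections. In other words, a section of
$F_{p+1}\SE$ of degree $<-1$ is the derivative of a section of $F_p\SE$
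of negative degree, and the two degrees then differ by one.

Now let $\deg n<0$. After $j\geq0$ such integrations we reach a section
of $F_{p-j}\SE$ of degree $\beta=\deg n+j\in[-1,0)$. Its leading term is
a non-zero element of $F_{p-j}\Psi^\beta_\infty$. Therefore
$\gamma_\infty(\SE)\leq p+\deg n+1$.

(ii) Let $p_0$ be the smallest index with $F_{p_0}\SE\neq0$. Then
$\gamma_\infty(\SE)<p_0+1$. So by \eqref{eq-gam} it suffices to show
that $F_{p_0}\gr_V^\beta\SE\neq0$ at $c$, with $-1\leq\beta<0$, implies
$\gamma_\infty(\SE)\leq p_0+\beta+1$.

Consider $\SE\otimes(s-c)^{-\beta-1}$ on $\CC\setminus\{c\}$. A cyclic
cover shows that it is a filtered direct summand of a mixed Hodge
module. Take its $!$-extension at $c$ and its $*$-extension at $\infty$.
By Artin's vanishing theorem, its de Rham cohomology vanishes in top
degree. By (H1), the lowest step of the Hodge filtration of its de Rham
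complex therefore has no $H^1$. By (H3) this step is isomorphic to the
sheaf $\mathcal L$ on $\PP^1$ of sections of $F_{p_0}\SE$ that lie in
$V^{>\beta}$ at $c$ and have degree $\leq\beta$ at $\infty$. Since
$H^1(\PP^1;\mathcal L)=0$, a non-zero element of
$F_{p_0}\gr_V^\beta\SE$ lifts to a global section of $F_{p_0}\SE$ of
degree $\leq\beta$. Now apply (i).
\end{proof}

We return to the module $\SN$ of Section \ref{sec:3.1} and set
$\delta(w,s)=\min_i|s-\varphi_i(w)|$.

\begin{proposition}\label{prop-borel}
Assume that $\SN$ underlies a mixed Hodge module. Let $w_0\in S$ and
$\gamma=\min_{c\in\CC}\gamma_c(\SN_{w_0})$. Let $n$ be a global section
of $F_p\SN$, where $\beta:=\gamma-p-1<0$. Let $P\in V_{w_0}$ and $R>0$.
Then there is a constant $C$ such that
\[ |P(n)(w,s)|\leq C\,\delta(w,s)^\beta\,
\big(1+|\log\delta(w,s)|\big)^{r-1} \]
for all $w$ near $w_0$ and all $|s|\leq R$ outside the slits
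$\varphi_i(w)+\RR_{\geq0}$. Here $P$ is continued horizontally from
$s=-\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: the estimate along an arc.}
Let $v\mapsto(w(v),s(v))$ be a germ of an algebraic curve with
$w(0)=w_0$, not contained in $\Sigma$. Let $e$ be the order of vanishing
of $\delta$ along it. We claim that $n$ has order at least $\beta e$
along the arc. Here and below, orders are measured in the canonical
extension after a ramification.

Pull $\SN$ back by $w(v)$ and translate $s$ so that $s(v)=0$. We may
replace $v$ by a root. So we assume that the $\varphi_i$ are power series
in $v$. Let $0=e_0<e_1<\dots<e_l=e$ be their orders, together with $0$.
Set $s=v^{e_j}s_j$. We also assume, for each $j$, that the monodromy
around $v=0$ at a fixed generic $s_j$ is unipotent.

In the coordinates $(v,s_j)$, take the $*$-extension of $\SN|_{v\neq0}$
and let $\SE_j$ be its $\gr_V^0$ along $v=0$. This is a mixed Hodge
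module on the $s_j$-line. By Lemma \ref{lem-nc}, $\SE_0=\SN_{w_0}$. The
stalks and the global cohomology of the nearby cycles of $\SG$ are
cohomology groups of $\SG_{w(v)}$ on discs. By (L1) they lie in degree
$0$. Hence all the graded pieces of the filtration $V$ are torsion free.
So only those with integer indices are non-zero, and $\SE_j$ satisfies
\eqref{eq-star}.

Let $o_j$ be the order of $n$ along $v=0$ at a generic $s_j$. Then
$o_0\geq0$. By torsion freeness, $v^{-o_j}n$ lies in $V^0$ along the
whole line. By (H3) its class $n_j$ is a non-zero global section of
$F_p\SE_j$.

To compare two consecutive scales, set $d=e_{j+1}-e_j$ and
\[ v=xy,\qquad s_j=x^d,\qquad s_{j+1}=y^{-d}. \]
For small $x,y$ with $xy\neq0$ the module $\SN$ is smooth, and both
monodromies are unipotent. By (H4), $F$ extends to a filtration of its
canonical extension by subbundles. The restriction of this filtered
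bundle to $y=0$ is the canonical extension of $\SE_j$ at $s_j=0$, after
ramification. Its restriction to $x=0$ is that of $\SE_{j+1}$ at
$s_{j+1}=\infty$. So its fiber at the origin identifies
$\Psi_0(\SE_j)$ with $\Psi_\infty(\SE_{j+1})$ as filtered spaces.

The gradings agree, since both come from the monodromy in $s$ at fixed
$v$. The subspaces $K_0^\perp$ and $K_\infty^\perp$ also agree. Indeed,
both are defined by the solutions that extend over the disc
$|s|\leq\varepsilon|v|^{e_j}$, for $0<|v|\ll\varepsilon\ll1$. Hence
$\gamma_\infty(\SE_{j+1})=\gamma_0(\SE_j)$. By Lemma \ref{lem-line} (ii)
and induction,
\[ \gamma_\infty(\SE_{j+1})\geq\gamma_0(\SE_0)\geq\gamma
\qquad(0\leq j<l). \]
Lemma \ref{lem-line} (i) now gives $\deg n_{j+1}\geq\beta$.

Expand $n=\sum n_{ab}x^ay^b$ in a basis of the canonical extension. The
smallest $a$ that occurs is $o_{j+1}$, and the smallest $b$ is $o_j$.
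Since $n_{j+1}=\sum_bn_{o_{j+1},b}\,y^{b-o_{j+1}}$, we get
\[ \beta\leq\deg n_{j+1}\leq\frac{o_{j+1}-o_j}{e_{j+1}-e_j}. \]
Summing over $j$ gives $o_l\geq\beta e$. No branch of $\Sigma$ passes
through the point $v=s_l=0$. So the order of $n$ along the arc $s_l=0$
is at least $o_l$, which proves the claim.

\emph{Step 2: from arcs to neighborhoods.}
The elementary symmetric functions $\sigma_h$ of the $1/(s-\varphi_i)$
are rational, and $1/\delta$ is comparable to $\max_h|\sigma_h|^{1/h}$.
By resolution of singularities there is a proper modification of
$S\times\CC$ on which $\delta$ is locally comparable to the absolute
value of a monomial with non-negative rational exponents. The zero set of
this monomial is the inverse image of $\Sigma$.

Take a point over $\{w_0\}\times\{|s|\leq R\}$ and algebraic local
coordinates $x_i$ there. After taking roots of the coordinates, we may
assume that the local monodromies are unipotent and that $\delta^\beta$
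is comparable to $|x^b|$ for an integer vector $b$. By Step 1, the
meromorphic section $x^{-b}n$ of the canonical extension has no pole
along any arc $x_i=c_iv^{a_i}$ with $c_i\neq0$ and $a_i>0$. Hence it is
holomorphic.

On a product of sectors, the coefficients of a solution with respect to
the canonical extension are $O((1+\sum|\log x_i|)^{r-1})$. The sum is
over the coordinates occurring in the monomial, so it is
$O(1+|\log\delta|)$. The complement of the slits is semi-algebraic, and
meets such a product of sectors in finitely many components. So only
finitely many determinations of $P$ occur. This proves the estimate near
the chosen point, and we conclude by compactness.
\end{proof}

\section{Main Theorems}\label{sec:4}

We first prove a more precise form of Theorem \ref{th-B}. By the
\emph{order of $u$ along a branch} $\varphi_i$ at $w\in\Omega^0$ we mean
the largest real part of an exponent in the expansions of
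$e^{\lambda\varphi_i(w)}f(u)(\lambda w)$, $f\in V_i(w)$. It depends only
on the line through $w$ and on the branch.

\begin{theorem}\label{thm-gen}
Let $\nu_1\geq\dots\geq\nu_r$ and $c$ satisfy \eqref{eq-c}. Then there
is a constant $C$ with the following property. Let $w\in\Omega^0$, and
let $u$ be a section of $\SM^\wedge$ over the line $\CC^*w$. Assume that
the branches, repeated with multiplicity, can be numbered so that $u$ has
order $<\nu_a$ along $\varphi_a$. Then
\[ \|u\|(\lambda w)\leq C\lambda^c
\sup\{\|u\|(\zeta w)\ |\ 1\leq|\zeta|\leq3,\ \zeta w\in\Omega^0\}
\qquad(\lambda\geq1). \]
\end{theorem}

\begin{proof}
We may rotate $w$ slightly and pass to the limit. So assume that all the
points $i^lw$ lie in $\Omega^0$. Choose a frame $(f^l_a)$ at $i^lw$,
continue it over $H_lw$, and set $y^l_a(\lambda)=f^l_a(u)(\lambda w)$.
Conditions (a) and (b) of Proposition \ref{prop-PL} hold by Lemma
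\ref{lem-frames}, with a finite set $\mathcal T$ independent of $w$.
Condition (c) holds by (L3). Lemma \ref{lem-frames} also shows that
$|Z^l(\zeta)|\leq C'\|u\|(\zeta w)$ for $\zeta\in H_l$ with
$\zeta w\in\Omega^0$. Now apply Proposition \ref{prop-PL}.
\end{proof}

Theorem \ref{th-B} is the case in which all $\nu_a$ are equal and
slightly larger than $\ord(u)$.

\begin{proof}[Proof of Theorem \ref{th-A} {\rm(ii)}]
We cut $u$ into pieces, each essentially carried by one group of
branches. Choose a linear form $\ell$ on $X$ that separates the points of
$\ch(\SM)$ over $w_0$. For $w$ in a small $\CC^*$-conic neighborhood of
$w_0$, the polynomial $\prod_i(x-\ell(\alpha_i(w)))$ is a product of
pairwise coprime monic factors $p_h(w,x)$, one for each group $h$. Their
coefficients are holomorphic and homogeneous of degree $0$. By B\'ezout's
identity there are polynomials $\chi_h(w,x)$ with coefficients of the
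same kind such that $\sum_h\chi_h=1$ and $p_{h'}$ divides $\chi_h$ for
$h'\neq h$. Set $A_h=\chi_h(w,\ell(-\partial_w))$, with the coefficients
on the left. Then $\sum_hA_h=1$.

We have $-\partial_w(e^{-\varphi_i}a)=e^{-\varphi_i}(\alpha_ia-\partial_wa)$,
and $\partial_w$ lowers the order of a locally uniform asymptotic
expansion by one. So $A_h$ does not raise the generic order along any
branch, and it lowers this order by at least one along the branches
outside the group $h$.

Expand $u=(\sum_hA_h)^ru$ as a sum of terms
$u'=A_{h_1}\cdots A_{h_r}u$. At most one index $h$ occurs more than $r/2$
times among $h_1,\dots,h_r$. Set $\mu=\mu(w_0)$. Then $u'$ has order
$\leq\ord(u)$ along all branches, and order $\leq\ord(u)-r/2$ along all
but at most $\mu$ of them, counted with multiplicity. For $\mu<j\leq r$
we have
\[ -\frac{(j-\mu)r}{2j}+\frac{j-1}{2}\leq\frac{\mu-1}{2}. \]
So Theorem \ref{thm-gen} applies to $u'$ with any
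$c>\ord(u)+(\mu-1)/2$.

Finally, $\|u'\|$ is locally bounded on our conic neighborhood. Indeed,
the $\varphi_i$ are locally bounded on $\Ofin$. A small ball meets each
$U$ in finitely many components, and on each of them the frame extends
holomorphically to the whole ball by (i). Hence the supremum in Theorem
\ref{thm-gen} is bounded for $w$ near $w_0$.
\end{proof}

Both optimality statements rest on the following lemma.

\begin{lemma}\label{lem-low}
If \eqref{eq-unif} holds, then $c\geq\ord_{w_0}(u)$.
\end{lemma}

\begin{proof}
Let $s_0$ be a singular point of $\SN_{w_0}$, and let $f$ belong to the
summand $V_{s_0}$ of (L3). For $t<\Re s_0$ we have $f\in V^{>t}_{w_0}$.
Since $V^{>t}$ is a subsheaf of $\pi^{-1}V$, also $f\in V^{>t}_w$ for $w$
near $w_0$. For such $w\in\Omega^0$, the solution $f$ is a combination of
the members of a frame with $\Re\varphi_a(w)>t$. The coefficients belong
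to a finite set independent of $t$. Hence
$|f(u)(\lambda w)|\leq C'\lambda^ce^{-\lambda t}$. Let $w\to w_0$ and
then $t\to\Re s_0$. We obtain
$e^{\lambda s_0}f(u)(\lambda w_0)=O(\lambda^c)$, and (L3) gives the
assertion.
\end{proof}

We turn to Theorem \ref{th-C}. The map $\rho$ is not proper, so we must
first compare the Hodge filtrations of $\SM$ and $\SN$.

\begin{lemma}\label{lem-fil}
Assume that $\SM$ underlies a mixed Hodge module. After a shift of the
filtration of $\SN$, we have in $\widehat N$, for every $p$,
\[ \bigcup_{j\geq0}\tau^{-j}\,\Gamma(S\times\CC;F_{p+j}\SN)
=\sum_{j\in\ZZ}\SO(S)\,\tau^j\otimes F_{p-j}M. \]
\end{lemma}

\begin{proof}
The kernel and cokernel of $\SN\to H^0\SK$ are $\tau$-torsion. By (H1)
we may therefore replace $\SN$ by $H^0\SK$.

Let $\mathcal Q$ be the mixed Hodge module on $\PP^N\times S\times\CC$,
supported on $I$, that appears in the proof of Lemma \ref{lem-nc}. Let
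$A$ be the filtered complex of derived global sections of its de Rham
complex in the $\PP^N$-direction. It defines the Hodge filtration of
$H^0\SK$. Let $B$ be the analogous complex over $X$. This is the Koszul
complex of Section \ref{sec:3.1}, whose top term is filtered by
$\sum_{j\geq0}\SO(S)\tau^j\otimes F_{p-j}M$ up to a shift. The
restriction $A\to B$ is a quasi-isomorphism if we forget $F$.

The cohomology of the graded de Rham complex is supported on the
covectors of $\ch(\mathcal Q)$ whose component along $\PP^N$ is zero. We
saw in the proof of Lemma \ref{lem-nc} that such covectors with
$\sigma\neq0$ lie over $X$. Hence $\gr^FA\to\gr^FB$ becomes a
quasi-isomorphism after inverting the symbol $\sigma$ of $\tau$.

Set $A_p=\varinjlim_jF_{p+j}A$, with transition maps $\tau$, and define
$B_p$ likewise. By the above, the cone of $A_{p-1}\to B_{p-1}$ maps
quasi-isomorphically to the cone of $A_p\to B_p$. The limit of these
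cones as $p\to+\infty$ is acyclic. So $A_p\to B_p$ is a
quasi-isomorphism. The two sides of the asserted equality are the images
of $H^0A_p$ and $H^0B_p$ in $\widehat N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-C}]
Let $\gamma$ be as in Proposition \ref{prop-borel} and let $u\in F_pM$.
By Lemma \ref{lem-fil}, for large $j$ there is a section $n$ of
$F_{p+j}\SN$ with image $\tau^j\otimes u$. Take $j$ so large that
$\beta=\gamma-p-j-1<-1$.

Let $B$ be a small ball around $w_0$ and take $R$ large. The members of
the frames on $B\cap\Omega^0$ come from finitely many elements of
$V_{w_0}$. Let $w\in B\cap\Omega^0$ and $\lambda\geq1$, and let
$f\in V_i(w)$ be such a member, corresponding to $P$. Choose
\[ t\in[\Re\varphi_i(w)-(2r+1)/\lambda,\ \Re\varphi_i(w)] \]
at distance at least $1/\lambda$ from all the $\Re\varphi_a(w)$.

The function $P(n)$ is holomorphic outside
$\varphi_i(w)+\RR_{\geq0}$. So in \eqref{eq-lap} we may replace the
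circle $|s|=R$ by the boundary of $\{|s|\leq R,\ \Re s\geq t\}$. The
circular arcs and the two tails contribute $O(e^{-\lambda t})$, uniformly
in $w$, because $\SN$ is smooth there and regular at infinity. On the
vertical segment we have
\[ \delta(w,s)\geq\max\big(1/\lambda,\
\min_a|\Im s-\Im\varphi_a(w)|\big). \]
By Proposition \ref{prop-borel} and $\beta<-1$, this segment contributes
$O(e^{-\lambda t}\lambda^{-\beta-1}(1+\log\lambda)^{r-1})$. Altogether
\[ \|u\|(\lambda w)\leq C\lambda^{p-\gamma}(1+\log\lambda)^{r-1}. \]

By Lemma \ref{lem-low}, any exponent that can stand in place of $-\gamma$
here, for all $p$ and $u$, is at least $\nu(w_0)$. In particular
$\nu(w_0)\leq-\gamma$. It remains to prove the opposite inequality.

By \eqref{eq-gam} there are $c\in\CC$, $p'\in\ZZ$ and
$\beta'\in[-1,0)$ with $p'+\beta'+1=\gamma$, and a section $n'$ of
$F_{p'}\SN$ whose restriction to $w_0$ has a non-zero class in
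$\gr_V^{\beta'}$ at $c$. The module $\SN_{w_0}$ is torsion free. So some
solution sends $n'$ to a function with non-zero terms of exponent
$\beta'$ at $c$. By (L3), the image of $n'$ in $\widehat N$ has order at
least $-\beta'-1$ at $w_0$. By Lemma \ref{lem-fil} this order is at most
$p'+\nu(w_0)$. Hence $-\gamma\leq\nu(w_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-D}]
Embed $\CC^n$ in $X$ by all monomials of degree $\leq d$, and let $\SM$
be the direct image of the constant Hodge module. Then $Y$ is the space
of polynomials $h$ of degree $\leq d$, and the fiber of $\ch(\SM)$ over
$h$ is the set of critical points of $h$. These stay bounded for $h$ near
$h_0$. So $h_0\in\Ofin$ and $r=(d-1)^n$.

Normalize $F$ so that its lowest step $F_0M$ is the space of polynomial
$n$-forms. This step generates the filtration. By the asymptotic
description of the minimal exponent \cite[Part III]{AGV88}, we get
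$\nu(h_0)=-\gamma$. Integration of $e^{-h}\omega$ over $\Gamma_a$ is a
solution in the space $V_i(h)$ attached to $a$, and it is locally constant
on $\Omega^0$. So it is a constant multiple of a member of the frame on
each of the finitely many sets $U$. Now apply Theorem \ref{th-C} with
$p=0$.
\end{proof}

The following example proves Theorem \ref{th-A} (iii).

\begin{example}
Let $N=2$, and use the coordinates $\lambda=w_2$, $x=w_1/w_2$ on
$S=\{w_2\neq0\}$. Fix integers $q\geq2$ and $n=\mu-1\geq0$. Let $\SE$ be
the integrable connection on $S$ with basis $y,y_1$ and
\[ \partial_xy=\lambda y_1,\quad \partial_xy_1=\lambda x^{2q-2}y,\quad
\partial_\lambda y=\frac xq\,y_1,\quad
\partial_\lambda y_1=\frac{x^{2q-1}}q\,y-\frac{q-1}{q\lambda}\,y_1. \]
Its solutions send $y$ to the functions of $\zeta=\lambda^{1/q}x$ that
satisfy $y''=\zeta^{2q-2}y$. Define $\SM$ by requiring that $\SM^\wedge$
be the minimal extension of $\operatorname{Sym}^n\SE$ to $Y$.

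\emph{The module $\SM$ is regular.} Poisson's integral for Bessel
functions solves the above equation by
\[ \zeta\int(1-t^2)^{\frac1{2q}-\frac12}\,e^{-\zeta^qt/q}\,dt. \]
This presents $\SE|_{x\neq0}$ as a direct image along $t$. Consider the
$*$-extension to $Y$ of $\SE^{\otimes n}|_{x\neq0}$. Its inverse Fourier
transform is the direct image along $(\lambda,x,t_1,\dots,t_n)$ of the
connection generated by
\[ \lambda^{n/q}e^{\lambda g}\,x^n\prod_j(1-t_j^2)^{\frac1{2q}-\frac12},
\qquad g=z_1x+z_2-\frac{x^q}{q}\sum_jt_j. \]
Take the direct image along $\lambda\in\CC^*$ first. It replaces
$\lambda^{n/q}e^{\lambda g}$ by the inverse image under $g$ of a regular
module on the line. So the total direct image is regular, and $\SM$ is a
submodule of it.

\emph{The characteristic variety is finite over $S$.} Let $L$ be the
$\CC[x,\lambda^{-1}]$-module spanned by the monomials of degree $n$ in
$y,y_1$. Every $\lambda^pL$ is finitely generated and stable under
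$z_i=-\partial_{w_i}$. So each element of $M$ is killed by a monic
polynomial in $z_i$ over $\CC[x,\lambda^{-1}]$. Taking principal symbols,
we see that $z_1,z_2$ are integral over $\CC[x]$ on the part of
$\ch(\SM)$ above $S$.

The solutions of $y''=\zeta^{2q-2}y$ behave like
$\zeta^{-(q-1)/2}e^{\pm\zeta^q/q}$ at infinity. Hence the branches are
$\varphi_i=(n-2i)\lambda x^q/q$ for $0\leq i\leq n$, each with
multiplicity one. All the $d\varphi_i$ vanish at $w_0=(0,1)$, so
$\mu(w_0)=\mu$. Choose $p$ such that $u=\lambda^py^n$ belongs to $M$. On
the line $x=0$ the solutions send $y$ to arbitrary constants. Therefore
\[ \ord_{w_0}(u)=p,\qquad
\ord(u)=p-\frac{\mu-1}{2}\Big(1-\frac1q\Big). \]
By Lemma \ref{lem-low}, \eqref{eq-unif} requires
$c\geq\ord(u)+\frac{\mu-1}{2}(1-\frac1q)$. Since $q$ is arbitrary, the
constant $(\mu-1)/2$ cannot be lowered.
\end{example}

\end{document}
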